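\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newcommand{\f}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dl}{\underline{\delta}}
\newcommand{\du}{\overline{\delta}}
\newcommand{\swf}{\mathit{SWF}}
\newcommand{\hf}{\mathit{HF}}
\newcommand{\cfk}{\mathit{CFK}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ft}{\mathfrak{t}}
\title{The range of the $\mathrm{Pin}(2)$-equivariant correction terms}
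\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Stoffregen showed that the subgroups of $\mathrm{Pin}(2)$ give rise to at most six Fr{\o}yshov-type invariants of homology cobordism. We determine their joint range on integral homology spheres. It is the set of three-row Gelfand--Tsetlin patterns whose top entries have equal parity. In particular, none of the six is a function of the other five. The proof uses homology spheres that are locally trivial in involutive Heegaard Floer homology but have arbitrarily negative Manolescu invariant $\gamma$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ManPin}, Manolescu attached to a spin rational homology three-sphere a stable homotopy type $\swf(Y)$ with an action of $G=\mathrm{Pin}(2)$. Its Borel cohomology over $\f=\Z/2$ gives three maps $\alpha,\beta,\gamma$ from the homology cobordism group $\theta^3_H$ to $\Z$, each lifting the Rokhlin invariant $\mu$. The subgroup $S^1$ gives the Fr{\o}yshov invariant $\delta$. The subgroup $\Z/4=\langle j\rangle$ gives two invariants $\dl\leq\du$, which are the analogues of the involutive correction terms $\underline d/2\leq \overline d/2$ of Hendricks and Manolescu \cite{HM}. Stoffregen defined generalized Fr{\o}yshov invariants for all closed subgroups of $G$, and proved that each of them belongs to
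\[\{\alpha,\beta,\gamma,\du,\dl,\delta\}\]
\cite[Theorem 1.5]{StoRem}. He also proved that $\alpha\geq\du\geq\beta\geq\dl\geq\gamma$.

This leaves open whether the list can be shortened on $\theta^3_H$, and which further relations hold among its members. The example in \cite{StoRem} that separates the theories is a pair of abstract $G$-spaces. For three-manifolds, Stoffregen computed $\alpha,\beta,\gamma,\delta$ for sums of negative Seifert spaces of projective type \cite{StoSum}, and Lin studied the Manolescu invariants of knot surgeries \cite{Lin}. The closest realization theorem is due to Dai and Stoffregen \cite[Corollary 1.7]{DS}, who realized the possible Heegaard Floer triples $\underline d\leq d\leq\overline d$ by sums of Seifert spaces. We answer both questions completely.

\begin{thm}\label{thm:main}
Six integers $\alpha,\beta,\gamma,\du,\dl,\delta$ are the invariants of an integral homology three-sphere if and only if
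\begin{equation}\label{eq:GT}
\alpha\geq\du\geq\beta\geq\dl\geq\gamma,\qquad \du\geq\delta\geq\dl,\qquad \alpha\equiv\beta\equiv\gamma \pmod 2.
\end{equation}
The homology sphere can be chosen to be a connected sum of graph manifolds.
\end{thm}

The inequalities say that the rows $(\alpha,\beta,\gamma)$, $(\du,\dl)$ and $(\delta)$ interlace, that is, they form a Gelfand--Tsetlin pattern. Combined with \cite[Theorem 1.5]{StoRem}, the theorem describes every relation among the generalized Fr{\o}yshov invariants.

\begin{cor}\label{cor:main}
There are exactly six generalized Fr{\o}yshov invariants $\theta^3_H\to\Z$, and none of them is a function of the other five.
\end{cor}

The difficult patterns are those with $\dl=\du$ and $\alpha>\gamma$, where the $\Z/4$-invariants detect nothing beyond a grading shift. They come from the following family.

\begin{thm}\label{thm:Yn}
For $n\geq2$ even, let
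\[Y_n=S^3_{-1}\big(T_{2n,2n+1}\,\#\,T_{2n,2n+1}\,\#\,{-T_{2n,4n+1}}\big).\]
Then $\alpha(Y_n)=\beta(Y_n)=\du(Y_n)=\dl(Y_n)=\delta(Y_n)=0$ and $\gamma(Y_n)=-n$. Moreover, the involutive Heegaard Floer complex of $Y_n$ is locally trivial.
\end{thm}

So the Manolescu invariants do not factor through the involutive local equivalence group of \cite{HMZ}. We know of no earlier example showing this. We take these knots from Hendricks, Hom, Stoffregen and Zemke \cite{HHSZq}, who used them for odd $n$, with a trefoil summand added, to study $\theta^3_H$ modulo Seifert spaces. We neither use nor prove the expected identity $\dl=\underline d/2$ for general three-manifolds.

The proof has two parts. First, we introduce model spaces $B_K(\ell)$ for $K=S^1$ and $K=\Z/4$, and show that adding the difference of two large models changes the pattern by an explicit rule. Five such steps reach every pattern. Second, we realize the models by homology spheres, up to local equivalence over $\f$. For $K=S^1$ this is known. For $K=\Z/4$ we use $Y_n$. We do not compute $\swf(Y_n)$. Instead we bound it on both sides, using two spin cobordisms and ordinary Heegaard Floer homology.

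\subsection*{Organization}
Section \ref{sec:2} sets up the Borel category and the six invariants. Section \ref{sec:3} contains the equivariant topology: Proposition \ref{prop:move} gives the rule for changing a pattern, and Lemmas \ref{lem:lower} and \ref{lem:upper} recognize $B_{\Z/4}(n)$. Section \ref{sec:4} states the input from gauge theory, studies $Y_n$, and proves the results above.

\section{Spaces of type SWF}\label{sec:2}

\subsection{The Borel category}
All coefficients are in $\f$. Recall that
\begin{gather*}
H^*(BG)=\f[q,v]/(q^3),\qquad H^*(B\Z/4)=\f[U,Q]/(Q^2),\\ H^*(BS^1)=\f[U],\qquad H^*(B\Z/2)=\f[W],
\end{gather*}
where $q,Q,W$ have degree $1$, $U$ has degree $2$, and $v$ has degree $4$. Under restriction, $v\mapsto U^2$ and $U\mapsto W^2$. The class $q$ restricts to $Q$ on $\Z/4$ and to $0$ on $S^1$, and $Q$ restricts to $0$ on $\Z/2$. The class $v$ is the Euler class of $\mathbb H$. For $K=S^1$ or $\Z/4$, the class $U$ is the Euler class of the standard representation $\C$.

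For a closed subgroup $K\subset G$, consider the derived category of local systems of $\f$-chain complexes on $BK$. A finite pointed $K$-CW complex $X$ defines an object of it, also written $X$, by taking reduced chains. Let $\D_K$ be the thick subcategory these objects generate. It is a tensor triangulated category with unit $\one=S^0$ and duality $D$. We write $[A,X]^k_K$ for the maps $A\to\Sigma^kX$, and we use three standard facts.
\begin{itemize}
\item $H^k_K(X):=[X,\one]^k_K$ is reduced Borel cohomology, and $[A,X]^*_K=H^*_K(A\otimes DX)$. These are finitely generated $\f[v]$-modules.
\item For a representation $V$ we have $V^+\cong\Sigma^{\dim V}\one$, and $S^0\to V^+$ is the Euler class.
\item Induction $G_+\wedge_K-$ is left adjoint to the restriction $\res_K$.
\end{itemize}

A space of type SWF at level $s$ is a finite pointed $G$-complex whose $S^1$-fixed set is equivalent to $(\tilde{\mathbb R}^s)^+$, with $G$ acting freely elsewhere \cite{ManPin}. By the localization theorem, it becomes isomorphic to $\Sigma^s\one$ when $v$ is inverted in all the groups $[A,X]^*_G$. We regard a formal desuspension $(X,m,n)$ as $\Sigma^{-m-4n}X$. Formal rational suspensions are allowed.

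\subsection{The invariants}
Call $X\in\D_G$ \emph{even} if it becomes isomorphic to $\one$ after inverting $v$. The isomorphism is then unique. Even objects are closed under $\otimes$ and $D$, and $\swf(Y)$ is even when $\mu(Y)=0$.

For even $X,X'$, each $f\in[X,X']^k_K$ has a localization $\lambda(f)\in v^{-1}H^*(BK)$ of degree $k$. It is compatible with composition, tensor product and restriction, and it vanishes exactly when $f$ is $v$-torsion. A map $X\to X'$ in $\D_G$ with $\lambda=1$ is \emph{local}. Following \cite{StoSeif}, we call $X$ and $X'$ \emph{locally equivalent} if there are local maps in both directions.

Put $I_K(X)=\lambda(H^*_K(X))$. For even $X$, the invariants of \cite{ManPin,StoRem} are
\begin{align*}
\alpha&=\min\{2k\mid v^k\in I_G\},& \beta&=\min\{2k\mid qv^k\in I_G\},&\gamma&=\min\{2k\mid q^2v^k\in I_G\},\\
\du&=\min\{k\mid U^k\in I_{\Z/4}\},&\dl&=\min\{k\mid QU^k\in I_{\Z/4}\},&\delta&=\min\{k\mid U^k\in I_{S^1}\}.
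\end{align*}
They depend only on the local equivalence class. They extend to suspensions of even objects by the rule that $\Sigma^2$ adds $1$ to each. Write
\[\pi(X)=(\alpha,\beta,\gamma;\du,\dl;\delta),\qquad (\alpha,\beta,\gamma;\du,\dl;\delta)^\vee=(-\gamma,-\beta,-\alpha;-\dl,-\du;-\delta),\]
and order six-tuples entrywise.

\begin{defn}
An even object $X$ \emph{has type} $\pi$ if $\pi(X)\leq\pi$ and $\pi(DX)\leq\pi^\vee$.
\end{defn}

\begin{lem}\label{lem:type}
If $X$ has type $\pi$, then $\pi(X)=\pi$ and $\pi(DX)=\pi^\vee$.
\end{lem}
\begin{proof}
Classes $f\in[X,\one]^*_K$ and $g\in H^*_K(DX)=[\one,X]^*_K$ compose to a class in $H^*(BK)$ with localization $\lambda(f)\lambda(g)$. Such a class contains no negative power of $v$ or $U$. Apply this to the products $v^k\cdot q^2v^l$, $qv^k\cdot qv^l$, $U^k\cdot QU^l$ and $U^k\cdot U^l$, in either order. We get $\pi(X)\geq\pi(DX)^\vee$. Hence $\pi\geq\pi(X)\geq\pi(DX)^\vee\geq\pi$.
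\end{proof}

\section{Gysin Sequences}\label{sec:3}

\subsection{Change of groups}
Let $E_1=(G/S^1)_+$ and $E=(G/\langle j\rangle)_+$. These are the unit spheres of representations with Euler classes $q$ and $q^2$ \cite[Proposition 3.1]{StoRem}. So there are triangles
\[E_1\to\one\xrightarrow{q}\Sigma\one,\qquad E\xrightarrow{\epsilon}\one\xrightarrow{q^2}\Sigma^2\one,\qquad E_1\to E\to\Sigma E_1,\]
the last by the octahedral axiom. They give natural exact sequences of $\f[v]$-modules:
\begin{gather}
H^k_{S^1}(X)\to H^k_G(X)\xrightarrow{q}H^{k+1}_G(X),\label{eq:g1}\\
H^k_G(X)\to H^k_{\Z/4}(X)\to H^{k-1}_G(X)\xrightarrow{q^2}H^{k+1}_G(X),\label{eq:g2}\\
H^{k-1}_{S^1}(X)\to H^k_{\Z/4}(X)\to H^k_{S^1}(X)\to H^k_{S^1}(X).\label{eq:g3}
\end{gather}
For even $X$ and with $v$ inverted, these agree with the sequences for $\one$, where the maps are forced by the ranks. In particular the last map of \eqref{eq:g3} vanishes after inverting $v$.

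\begin{lem}[cf.\ {\cite[Corollary 1.4]{StoRem}}]\label{lem:ineq}
For even $X$, the tuple $\pi(X)$ satisfies \eqref{eq:GT}.
\end{lem}
\begin{proof}
The first three entries are even by definition. After inverting $v$, the maps of \eqref{eq:g2} send
\[v^k\mapsto U^{2k},\qquad qv^k\mapsto QU^{2k},\qquad U^{2k+1}\mapsto qv^k,\qquad QU^{2k+1}\mapsto q^2v^k.\]
These give $\du\leq\alpha$, $\dl\leq\beta$, $\beta\leq\du$ and $\gamma\leq\dl$, in that order. The first two maps of \eqref{eq:g3} send $U^k\mapsto QU^k$ and $U^k\mapsto U^k$. These give $\dl\leq\delta\leq\du$.
\end{proof}

\begin{lem}\label{lem:degree}
\begin{enumerate}
\item If $C\in\D_G$ and $H^k_{S^1}(C)=0$ for all $k\geq k_0$, then $H^k_G(C)=0$ for all $k\geq k_0$.
\item Let $X$ be even and $k_0\geq2\delta(X)$. Suppose $H^*_{S^1}(X)$ has no torsion in degrees $\geq k_0$. Then $\lambda\colon H^k_G(X)\to (v^{-1}H^*(BG))^k$ is injective for $k\geq k_0$ and surjective for $k\geq k_0-1$.
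\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:g1}, $q$ is injective on $H^k_G(C)$ for all $k\geq k_0$. But $q^3=0$.

(2) For large $N$ there is a map $\Sigma^{-4N}\one\to X$ with localization $v^N$. In degrees $\geq k_0-1$, the maps it induces on $H^*_G$ and $H^*_{S^1}$ are identified with $\lambda$. By hypothesis, the map on $H^k_{S^1}$ is injective for $k\geq k_0$ and surjective for $k\geq k_0-1$. Now apply (1) to the cone.
\end{proof}

\subsection{Model spaces}
In this subsection, either $K=S^1$ and $\ell\geq1$, or $K=\Z/4$ and $\ell\geq 2$ is even. Let $B_K(\ell)$ be the unreduced suspension of the free $G$-space $G\times_KS(\C^\ell)$. It is of type SWF at level $0$, and it fits in a triangle
\begin{equation}\label{eq:B}
(G\times_KS(\C^\ell))_+\to\one\xrightarrow{i_\ell}B_K(\ell)
\end{equation}
with $i_\ell$ local.

\begin{lem}\label{lem:B}
\begin{enumerate}
\item A map $f\colon A\to X$ in $\D_G$ extends over $1\otimes i_\ell\colon A\to A\otimes B_K(\ell)$ if and only if $\res_Kf$ is divisible by $U^\ell$ in $[A,X]^*_K$. In particular, $\res_K i_\ell=U^\ell\varphi_\ell$ for some $\varphi_\ell$.
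\item For even $X$ we have $I_K(X\otimes B_K(\ell))=U^\ell I_K(X)$ and $I_K(X\otimes DB_K(\ell))=U^{-\ell}I_K(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:B} and adjunction, the obstruction is the pullback of $\res_Kf$ to $A\otimes S(\C^\ell)_+$. By the Gysin sequence of $\C^\ell$, it vanishes exactly when $U^\ell$ divides $\res_K f$. For the last claim, note that $i_\ell$ extends, by the identity.

(2) There is a $K$-map $G\times_KS(\C^\ell)\to S(\C^\ell)$. For $K=S^1$, use the identity on one component and complex conjugation on the other. For $K=\Z/4$, use the action of $G$ on $\C^\ell\cong\mathbb H^{\ell/2}$. Suspending gives a class in $[B_K(\ell),\one]^{2\ell}_K$ with localization $U^\ell$. The class $\varphi_\ell\in[\one,B_K(\ell)]^{-2\ell}_K$ has localization $U^{-\ell}$. Tensor these two maps, or their duals, with $X$.
\end{proof}

\begin{lem}\label{lem:extend}
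Let $A\in\D_G$, $y\in H^k_G(A)$ and $e\in\Z$. Suppose some $y_1\in H^{k-2e}_K(A)$ satisfies $\res_Ky=U^ey_1$ after inverting $v$. If $\ell-\ell'=e$ and $\ell,\ell'$ are large, then some class in $H^k_G(A\otimes B_K(\ell)\otimes DB_K(\ell'))$ equals $y$ after inverting $v$.
\end{lem}
\begin{proof}
Let $U^t$ annihilate the torsion of $H^*_K(A)$, and take $\ell,\ell'\geq t$. The class $U^{\ell'-t}\res_Ky-U^{\ell-t}y_1$ is torsion, so $U^{\ell'}\res_Ky=U^\ell y_1$. Therefore
\[\res_K(i_{\ell'}\circ y)=U^{\ell'}\varphi_{\ell'}\circ\res_Ky=U^\ell\varphi_{\ell'}\circ y_1.\]
By Lemma \ref{lem:B}(1), $i_{\ell'}\circ y$ extends to a map $A\otimes B_K(\ell)\to\Sigma^kB_K(\ell')$. Its adjoint is the required class.
\end{proof}

The next proposition is the equivariant input for Theorem \ref{thm:main}.

\begin{prop}\label{prop:move}
Let $X$ have type $(\alpha,\beta,\gamma;\du,\dl;\delta)$. Let $e\in\Z$ and $\delta'=\delta+e$. For large $\ell,\ell'$ with $\ell-\ell'=e$, put $X'=X\otimes B_K(\ell)\otimes DB_K(\ell')$.
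\begin{enumerate}
\item If $K=S^1$, then $X'$ has type
\[\big(\max\{\alpha,2\lceil\delta'/2\rceil\},\ \beta,\ \min\{\gamma,2\lfloor\delta'/2\rfloor\};\ \max\{\du,\delta'\},\ \min\{\dl,\delta'\};\ \delta'\big).\]
\item If $K=\Z/4$, $e$ is even and $\du=\dl$, then $X'$ has type
\[\big(\max\{\alpha,\delta'\},\ \delta',\ \min\{\gamma,\delta'\};\ \delta',\ \delta';\ \delta'\big).\]
\end{enumerate}
\end{prop}
\begin{proof}
The object $DX'$ is obtained from $DX$ by the same construction, with $-e$ in place of $e$, and both formulas commute with $\vee$. So it is enough to show that $\pi(X')$ is at most the stated tuple.

(1) Lemma \ref{lem:B}(2) gives $\delta(X')=\delta'$. By Lemma \ref{lem:ineq}, $\dl(X')\leq\delta'$ and $\gamma(X')\leq2\lfloor\delta'/2\rfloor$.

Apply Lemma \ref{lem:extend} with $A=X$. A class with localization $qv^k$ or $q^2v^k$ restricts to torsion on $S^1$, so we may take $y_1=0$. Hence $\beta(X')\leq\beta$ and $\gamma(X')\leq\gamma$. If $2k=\max\{\alpha,2\lceil\delta'/2\rceil\}$, there is a class $y$ with localization $v^k$. Since $2k-e\geq\delta$, there is also $y_1\in H^*_{S^1}(X)$ with localization $U^{2k-e}$. Hence $\alpha(X')\leq 2k$.

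Next apply Lemma \ref{lem:extend} with $A=X\otimes E$. The circle acts transitively on $G/\langle j\rangle$ with stabilizer $\Z/2$, so $H^*_G(A)=H^*_{\Z/4}(X)$ and $H^*_{S^1}(A)=H^*_{\Z/2}(X)$. A class with localization $QU^k$ restricts to torsion on $\Z/2$, so $\dl(X')\leq\dl$. If $k=\max\{\du,\delta'\}$, there is a class $y$ with localization $U^k$. For $y_1$, take the restriction to $\Z/2$ of an $S^1$-class with localization $U^{k-e}$. Hence $\du(X')\leq k$.

(2) Here $\du=\dl=\delta=\beta$, so $\delta'$ is even. Lemma \ref{lem:B}(2) gives $\du(X')=\dl(X')=\delta'$. By Lemma \ref{lem:ineq}, $\beta(X')=\delta(X')=\delta'$ and $\gamma(X')\leq\delta'$. Apply Lemma \ref{lem:extend} with $A=X$. A class with localization $q^2v^k$ restricts to torsion on $\Z/4$, so $\gamma(X')\leq\gamma$. If $2k=\max\{\alpha,\delta'\}$, then $v^k\in I_G(X)$ and $U^{2k-e}\in I_{\Z/4}(X)$. So $\alpha(X')\leq2k$.
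\end{proof}

\subsection{Recognizing $B_{\Z/4}(n)$}
Fix an even integer $n\geq2$ and write $B=B_{\Z/4}(n)$.

\begin{lem}\label{lem:lower}
Let $X$ be even, with $H^*_{S^1}(X)\cong\f[U]\oplus\f[U]/(U^n)$, where the two generators have degrees $2n$ and $2$ respectively. Then there is a local map $B\to X$.
\end{lem}
\begin{proof}
By the universal coefficient theorem over $\f[U]$, we have $\delta(DX)=-n$, and the torsion of $H^*_{S^1}(DX)$ lies in the odd degrees $-2n-1,\dots,-3$.

Consider \eqref{eq:g3} for $DX$ with $k=-2n$. The last map has torsion image, so it is zero. Hence there is $\varphi\in H^{-2n}_{\Z/4}(DX)=[E,X]^{-2n}_G$ with localization $U^{-n}$.

By Lemma \ref{lem:degree}(2), $H^{-1}_G(DX)$ injects into the degree $-1$ part of $v^{-1}H^*(BG)$, which is zero. So by \eqref{eq:g2}, $U^n\varphi=\res_{\Z/4}\,i$ for some $i\in H^0_G(DX)=[\one,X]^0_G$. This $i$ is local, and it extends over $B$ by Lemma \ref{lem:B}(1).
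\end{proof}

\begin{lem}\label{lem:upper}
Let $X$ be even, with $\delta(X)=n$ and $\gamma(X)\leq0$. Suppose that $H^*_{S^1}(X)$ has no torsion in degrees $>2n$, and that there is a local map $i\colon\one\to X$. Then there is a local map $X\to B$.
\end{lem}
\begin{proof}
Complete $i$ to a triangle $\Sigma^{-1}C\xrightarrow{h}\one\xrightarrow{i}X$. The hypotheses give $H^k_{S^1}(C)=0$ for $k>2n$. By Lemma \ref{lem:degree}(1), $H^k_G(C)=0$ for $k>2n$.

Choose $x\in H^2_G(X)$ with $\lambda(x)=q^2$. Then $x\circ i=q^2$, so $q^2\circ h=0$. Thus $h$ lifts along $\epsilon$ to a map $h'\colon\Sigma^{-1}C\to E$. The triangle $\Sigma\one\to E\to\one$ gives an exact sequence
\[H^{2n+2}_G(C)\to[\Sigma^{-1}C,E]^{2n}_G\to H^{2n+1}_G(C),\]
so $v^{n/2}h'=0$. Hence $h'$ lifts to the fiber of $v^{n/2}\colon E\to\Sigma^{2n}E$. This fiber is $E\otimes S(\mathbb H^{n/2})_+$, which is the first term of \eqref{eq:B}. Completing to a map of triangles gives $f\colon X\to B$ with $f\circ i=i_n$. So $f$ is local.
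\end{proof}

\section{Seiberg-Witten Floer Homology}\label{sec:4}

\subsection{Input from gauge theory}
We grade $\hf^-$ so that the generator of $\hf^-(S^3)$ has degree $0$. Every three-manifold whose Floer spectrum is used below has first homology of odd order, and hence a unique spin structure, which we omit from the notation.

\begin{thm}\label{thm:input}
\begin{enumerate}
\item \cite{ManPin,ManK} Let $\cW$ be a spin cobordism with $b_1=0$ between rational homology spheres, from $Y$ to $Y'$. Then $\Sigma^{-\sigma(\cW)/4}\swf(Y)$ and $\swf(Y')$ become isomorphic after inverting $v$, and there is a map
\[\Sigma^{-\sigma(\cW)/4}\swf(Y)\to\Sigma^{b^+(\cW)}\swf(Y')\]
whose localization is $q^{b^+(\cW)}$.
\item \cite{ManPin,StoSeif} Up to local equivalence, $\swf$ takes connected sums to tensor products and orientation reversal to duality.
\item \cite{LM,KLT,CG,HR,Ramos} There is an isomorphism of graded $\f[U]$-modules $H^k_{S^1}(\swf(Y))\cong\hf^-_{-k}(-Y)$. In particular $\delta=d/2$.
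\item We have $\swf(\Sigma(2,3,5))\cong\Sigma^2\one$ \cite{ManPin}. For $\ell\geq1$, the Floer spectrum of $\Sigma(2\ell+1,4\ell+1,4\ell+3)$ is locally equivalent to $\Sigma^{-2\bar\mu}B_{S^1}(\ell)$, where $\bar\mu$ is its Neumann--Siebenmann invariant.
\end{enumerate}
\end{thm}

The second statement in (4) says that these Brieskorn spheres are of projective type with $d/2+\bar\mu=\ell$, which is \cite[Theorem 1.8]{StoSum}. For the local class of a space of projective type, see \cite[\S5.2]{StoSeif} at the chain level, and \cite[Theorem 1.2 and \S7]{DSS} at the level of spectra.

\subsection{The manifolds $Y_n$}
Fix an even $n\geq2$, and set
\[m=2n,\qquad T=T_{m,m+1},\qquad T'=T_{m,2m+1},\qquad \cK=T\#T\#{-T'}.\]
Then $Y_n=S^3_{-1}(\cK)$. The Arf invariant of $T'$ is $n \bmod 2$, so $\mu(Y_n)=0$ and $\swf(Y_n)$ is even.

We use knot Floer complexes over $R=\f[\cU,\cV]$, with $U=\cU\cV$. The variables $\cU$ and $\cV$ have Maslov gradings $-2$ and $0$, and Alexander gradings $-1$ and $1$. We write $A_s$ for the part of a complex in Alexander grading $s$.

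The complex of a positive L-space knot is a staircase determined by the Alexander polynomial \cite{OSlens}. Equivalently, it is the minimal free resolution of a monomial ideal of $R$. The staircase of $T$ has steps $(i,m-i)$ for $1\leq i\leq m-1$, and that of $T'$ has each of these steps twice; see \cite[\S3.1]{HHSZq} for the Alexander polynomials. So the complex $P=\cfk(T)$ resolves the ideal
\[I=(g_0,\dots,g_{m-1}),\qquad g_i=\cU^{i(i+1)/2}\,\cV^{(m-1-i)(m-i)/2}.\]
It has generators $x_i\mapsto g_i$ and $y_i$, with $\partial y_i=\cU^ix_{i-1}+\cV^{m-i}x_i$. The exponents of $g_i$ are convex in $i$, so $I^2$ is minimally generated by $g_0^2,g_0g_1,g_1^2,g_1g_2,\dots$. Hence $\cfk(T')$ resolves $I^2$. With $c=n(n-1)/2$, we have
\begin{equation}\label{eq:central}
g_{n-1}=U^c\cV^n,\qquad g_n=U^c\cU^n,\qquad V_0(T)=n(n+1)/2,\qquad V_0(T')=n^2.
\end{equation}

To $x_i$ we attach the monomial $g_i$, and to $y_i$ the monomial $h_i=\mathrm{lcm}(g_{i-1},g_i)$. A basis element $\sigma$ of a tensor product of two staircases is a vertex, an edge or a face, of dimension $|\sigma|=0,1$ or $2$. We attach to it the product $\mathfrak m_\sigma$ of the monomials of its two factors. Its Maslov grading is that of $\mathfrak m_\sigma$ plus $|\sigma|$.

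\begin{lem}\label{lem:HFY}
We have $\delta(Y_n)=0$, and $H^*_{S^1}(\swf(Y_n))$ has no torsion in positive degrees.
\end{lem}
\begin{proof}
By Theorem \ref{thm:input}(3), we must show that $-Y_n=S^3_{+1}(-\cK)$ has $d=0$ and that its $\hf^-$ has no torsion in negative degrees.

The complex $\cfk(-\cK)$ is quasi-isomorphic to $\Hom_R(P\otimes P,I^2)$. Let $\psi$ be the map that sends each vertex $\sigma$ to $\mathfrak m_\sigma$ and kills the other basis elements. It is a nontorsion cycle with Maslov and Alexander grading $0$. Hence $V_s(-\cK)=0$ for all $s\geq0$. The mapping cone formula \cite{OSint} then shows that $d(-Y_n)=0$, and that the torsion of $\hf^-(-Y_n)$ is the sum of the torsion submodules of the $H_*(A_s)$. The summands for $s$ and $-s$ agree, and for $s\geq0$ the Maslov grading is raised by $s(s-1)\geq0$.

Fix $s\geq0$. As an $\f[U]$-module, $A_s$ is free with one generator for each $\sigma$. Since $\mathfrak m_\sigma\cV^s\in I^2$, this generator has degree at least $-|\sigma|$. The differential raises $|\sigma|$ by one. Put it in graded Smith normal form. Each cyclic torsion summand of the homology then comes from a relation $\partial a=U^ka'$, where $a$ is a generator with $|\sigma|\leq1$. The lowest class of that summand is $U^{k-1}a'$, of degree $\deg a+1\geq0$.
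\end{proof}

\begin{lem}\label{lem:gamma}
We have $\gamma(Y_n)\leq-n$.
\end{lem}
\begin{proof}
Take a large odd integer $a$. Attach two-handles to $B^4$ along the split link $T\sqcup T\sqcup-T'$, with framings $a$, $a$ and $-2a-1$. The boundary is the L-space
\[N=S^3_a(T)\,\#\,S^3_a(T)\,\#\,{-S^3_{2a+1}(T')}.\]
Slide the first handle over the other two. It is then attached along $\cK$ with framing $-1$. The remaining handles form a cobordism $\cW_1$ from $Y_n$ to $N$, with $b_1=0$ and $b^+=\sigma=2$. The sum of the three original handles is a characteristic class, and it is carried by the complement of $\cW_1$. So $\cW_1$ is spin.

By the surgery formula for $d$ \cite{NW} and \eqref{eq:central},
\[d(N)=2\Big(\frac{a-1}{4}-n(n+1)\Big)-\Big(\frac{2a}{4}-2n^2\Big)=-\frac12-2n.\]
Put $X_N=\Sigma^{2n+1/2}\swf(N)$, so that $\delta(X_N)=0$. By Theorem \ref{thm:input}(1), $X_N$ is even and there is a map $\swf(Y_n)\to\Sigma^{2-2n}X_N$ with localization $q^2v^{-n/2}$. Since $N$ is an L-space, Lemma \ref{lem:degree}(2) gives a local map $X_N\to\one$. The composite shows that $q^2v^{-n/2}\in I_G(\swf(Y_n))$.
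\end{proof}

The Floer homology of $Y_n$ is too large for Lemma \ref{lem:lower} to apply. We therefore replace $T$ by a knot in a lens space whose staircase, in one $\mathrm{Spin}^c$ structure, keeps only the central step of $T$.

Let $O\cup O'$ be the positive torus link $T_{2,2m}$. Its components are unknots with linking number $m$, and $-1$ surgery on $O$ turns $O'$ into $T$. Put $p=m+1$, and let $J$ be the image of $O'$ in the lens space $Z=S^3_{-p}(O)$. Since $p$ is odd, there is a unique $\ft\in\mathrm{Spin}^c(Z)$ with $\bar\ft=\ft+\mathrm{PD}[J]$. It differs from the spin structure by $\pm n$ times the meridian of $O$. Hence \cite{OSabs}
\begin{equation}\label{eq:dlens}
d(-Z,\ft)=\frac{(p-2n)^2-p}{4p}=\frac{1-p}{4p}.
\end{equation}

We use the K\"unneth and large surgery formulas for rationally null-homologous knots \cite[\S\S4--5]{OSrat}. Let $\rho\in\mathbb Q$ be the framing, measured from the rational longitude. For $\rho\gg0$, the homology $H_*(A_s)$ is $\hf^-$ of the surgery in one $\mathrm{Spin}^c$ structure. For $s=0$, the Maslov grading is raised by $(\rho-1)/4$ \cite[\S1.1]{HL}.

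\begin{lem}\label{lem:J}
The complex $\cfk(J,\ft)$ is homotopy equivalent to the minimal resolution $P_J$ of the ideal $(\cU^n,\cV^n)$, with Maslov grading raised by $d(Z,\ft)$.
\end{lem}
\begin{proof}
The knots $O$ and $O'$ are regular fibers of a Seifert fibration of $S^3$ with one singular fiber, of multiplicity $m$. The fiber framing is $m$. So the exterior of $J$ is Seifert fibered over the disk, with two singular fibers of coprime multiplicities $m$ and $m+p$.

Surgery on $O'$ with framing $m$ therefore turns $Z$ into a sum of two lens spaces. Surgery with framing $k\geq m$ has first homology of order $pk+m^2$, so by the exact triangle it is always an L-space. Thus $H_*(A_s)\cong\f[U]$ for every $s$. It follows that $H_*(\cfk(J,\ft))$ is a torsion-free bigraded $R$-module of rank one, hence a monomial ideal up to a shift, and $\cfk(J,\ft)$ is equivalent to its resolution. The ideal is determined by the graded Euler characteristic.

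The exterior has the fundamental group of the torus knot $T_{m,m+p}$. Its Turaev torsion is $\tau=\sum_{g\in\Gamma}z^g$, where $\Gamma$ is the semigroup generated by $m$ and $m+p$, and the meridian of $J$ is $z^p$. By \cite[Proposition 2.1]{RR}, the Euler characteristic of $\widehat{\mathit{HFK}}(J)$ is $(1-z^p)\tau$. This polynomial is symmetric about the exponent $c_0=n(m+p)-m$. The $\mathrm{Spin}^c$ structures on $Z$ correspond to the residues of the exponents modulo $p$, and $\ft$ corresponds to the symmetric residue $c_0$.

Write an integer $k$ as $um+i-n$ with $0\leq i<m$. Then
\[c_0+kp=i(m+p)+(n-1+up-i)\,m,\]
which lies in $\Gamma$ exactly when $n-1+up-i\geq0$. This holds exactly when $-n\leq k<0$ or $k\geq n$. So the Euler characteristic in $\ft$ has three terms, with alternating signs, in Alexander gradings $-n,0,n$. Hence the ideal is $(\cU^n,\cV^n)$. Setting $\cV=1$ recovers $\hf^-(Z,\ft)$, which fixes the Maslov grading.
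\end{proof}

\begin{lem}\label{lem:M}
There is a rational homology sphere $M$, and a negative definite spin cobordism $\cW_2$ from $M$ to $Y_n$ consisting of $b$ two-handles, such that
\[\hf^-(-M)\cong\f[U]\oplus\f[U]/(U^n),\]
where the two generators have degrees $b/4$ and $b/4+2n-2$ respectively.
\end{lem}
\begin{proof}
Take two copies $O_i\cup O_i'$ of $T_{2,2m}$, and form the three-component link
\[O_1\ \cup\ (O_1'\#O_2'\#{-T'})\ \cup\ O_2.\]
Blowing down $O_1$ and $O_2$ shows that the framings $(-1,-2m^2-1,-1)$ give $Y_n$, and that their linking matrix is negative definite. Let $M$ be given by the framings $(-p,-r,-p)$, where $r$ is large and odd. Then $|H_1(M)|=p(pr-2m^2)$ is odd.

Attaching a $(-1)$-framed handle along a meridian raises the corresponding framing by one. In this way we obtain a cobordism $\cW_2$ from $M$ to $Y_n$ with
\[b=2(p-1)+(r-2m^2-1)=r-2m^2+2m-1\]
handles. The union of $\cW_2$ with the trace of $M$ is a blow-up of the negative definite trace of $Y_n$. So $\cW_2$ is negative definite. Since $m$ is even, the sum of the three link handles is characteristic in this union. It is carried by the trace of $M$, so $\cW_2$ is spin.

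The manifold $-M$ is surgery on $(-J)\#(-J)\#T'\subset(-Z)\#(-Z)$, with rational framing $\rho=r-2m^2/p$. The pair consisting of $\ft\#\ft$ and the Alexander grading $0$ is fixed by conjugation, so it gives the spin structure of $-M$. By Lemma \ref{lem:J} and \eqref{eq:dlens}, $\hf^-(-M)$ is the homology of the part $A_0$ of $\Hom_R(P_J\otimes P_J,I^2)$, with grading raised by
\[\frac{1-p}{2p}+\frac{\rho-1}{4}=\frac{r-2m-1}{4}.\]

The basis of $P_J\otimes P_J$ consists of the nine cells of a square. The vertices have monomials $\cU^{2n},U^n,U^n,\cV^{2n}$. Two edges have monomial $\cU^{2n}\cV^n$, and two have $\cU^n\cV^{2n}$. The face has monomial $U^{2n}$. By \eqref{eq:central}, multiplication by $U^{2c}$ takes the vertex monomials to the consecutive generators $g_n^2$, $g_{n-1}g_n$, $g_{n-1}^2$ of $I^2$. It takes the edge monomials to the two corners of the staircase between these generators. None of these five monomials lies in $UI^2$. It takes the face monomial to $U^ng_{n-1}g_n$.

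Thus $A_0$ has an $\f[U]$-basis consisting of four vertices in degree $-4c$, four edges in degree $-4c-1$, and one face in degree $-4c+2n-2$. The differential sends each vertex to the sum of its two edges, and each edge to $U^n$ times the face. The homology is $\f[U]\oplus\f[U]/(U^n)$, with generators in degrees $-4c$ and $-4c+2n-2$. Finally, $16c=2m^2-4m$, so $(r-2m-1)/4-4c=b/4$.
\end{proof}

\begin{prop}\label{prop:Yn}
The object $\Sigma^{2n}\swf(Y_n)$ is locally equivalent to $B_{\Z/4}(n)$.
\end{prop}
\begin{proof}
Put $X=\Sigma^{2n}\swf(Y_n)$ and $X_M=\Sigma^{2n+b/4}\swf(M)$. By Theorem \ref{thm:input}(1) applied to $\cW_2$, the object $X_M$ is even and there is a local map $X_M\to X$. By Lemma \ref{lem:M} and Theorem \ref{thm:input}(3), $X_M$ satisfies the hypothesis of Lemma \ref{lem:lower}. So there are local maps
\[\one\to B_{\Z/4}(n)\to X_M\to X.\]
Together with Lemmas \ref{lem:HFY} and \ref{lem:gamma}, this verifies the hypotheses of Lemma \ref{lem:upper} for $X$. That lemma gives a local map $X\to B_{\Z/4}(n)$.
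\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Connected sum with $\pm\Sigma(2,3,5)$ adds $\pm1$ to all six invariants. Hence \eqref{eq:GT} is necessary by Lemma \ref{lem:ineq}. For sufficiency we may likewise assume $\gamma=0$, so that $\alpha$ and $\beta$ are even.

Start with $\one$, which has type $(0,0,0;0,0;0)$. Apply Proposition \ref{prop:move}(2) twice, and then Proposition \ref{prop:move}(1) three times, choosing $e$ to give the following values of $\delta'$.
\[\begin{array}{c|c|l}
K&\delta'&\text{resulting type}\\ \hline
\Z/4&\alpha&(\alpha,\alpha,0;\ \alpha,\alpha;\ \alpha)\\
\Z/4&\beta&(\alpha,\beta,0;\ \beta,\beta;\ \beta)\\
S^1&\du&(\alpha,\beta,0;\ \du,\beta;\ \du)\\
S^1&\dl&(\alpha,\beta,0;\ \du,\dl;\ \dl)\\
S^1&\delta&(\alpha,\beta,0;\ \du,\dl;\ \delta)
\end{array}\]
The top row does not change in the last three steps, because $0\leq\delta'\leq\alpha$ and $\alpha$ is even.

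By Lemma \ref{lem:type}, the final object has the required invariants. It is a tensor product of objects $B_K(\ell)$ and their duals. By Proposition \ref{prop:Yn} and Theorem \ref{thm:input}(2) and (4), it is locally equivalent to the Floer spectrum of a connected sum of Brieskorn spheres and manifolds $Y_n$, with suitable orientations. Each $Y_n$ is a graph manifold, being surgery on a sum of torus knots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The tuple $(8,0,-8;4,-4;0)$ satisfies \eqref{eq:GT}, and still does after $2$ is added to any one entry. So none of the six invariants is a function of the others. By \cite[Theorem 1.5]{StoRem}, there are no further ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Yn}]
Proposition \ref{prop:Yn} and Lemma \ref{lem:B}(2) give $\du(Y_n)=\dl(Y_n)=0$, and so $\beta(Y_n)=\delta(Y_n)=0$. Lemmas \ref{lem:HFY} and \ref{lem:degree}(2) give $\alpha(Y_n)\leq0$, so $\alpha(Y_n)=0$. The local map $\one\to\Sigma^{2n}\swf(Y_n)$ gives $\gamma(Y_n)\geq-n$, and Lemma \ref{lem:gamma} gives equality.

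For the last assertion it suffices to show that $\underline d(Y_n)\geq0\geq\overline d(Y_n)$. These inequalities give local maps from and to the trivial complex.

By Lemma \ref{lem:M} and duality, $\hf^-(M)$ has rank one in degree $d(M)=-b/4$. The involution fixes this class, so $\underline d(M)=-b/4$. The cobordism $\cW_2$ induces a map of degree $b/4$ that is an isomorphism on $\hf^\infty$ \cite{OSabs} and commutes with the involutions up to homotopy \cite[Proposition 4.9]{HM}. Hence $\underline d(Y_n)\geq0$.

Next, $\overline d(Y_n)=-\underline d(S^3_{+1}(-\cK))$, and the involutive complex of $S^3_{+1}(-\cK)$ is locally equivalent to $A_0(-\cK)$ \cite[Theorem 1.6]{HHSZ}. So it is enough to find a local map of involutive knot complexes $\cfk(T\#T)\to\cfk(T')$. Since $P\otimes P$ is free, we may replace the target by $I^2$, with the involution $\iota$ that exchanges $\cU$ and $\cV$.

The involution on $P\otimes P$ is $(1+\Phi\otimes\Psi)\circ\iota_0$ \cite{Zemke}. Here $\iota_0$ reflects both staircases, and $\Phi,\Psi$ are the derivatives of $\partial$ with respect to $\cU,\cV$. The map $\psi$ from Lemma \ref{lem:HFY} satisfies $\psi\iota_0=\iota\psi$. The composite $\psi\circ(\Phi\otimes\Psi)$ is supported on faces, where it is given by
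\[y_i\otimes y_k\mapsto i(m-k)\,h_ih_k/U=ik\,h_ih_k/U.\]
Let $\xi$ agree with this composite on the faces with $i<n$, and vanish on all other basis elements. Then $\xi$ is a grading-preserving chain map, and $\xi\circ(\Phi\otimes\Psi)=0$. Because $n$ is even, the faces with $i=n$ contribute nothing, so $\psi\circ(\Phi\otimes\Psi)=\xi+\iota\xi\iota_0$. Therefore
\[(\psi+\xi)(1+\Phi\otimes\Psi)\iota_0=(\psi+\iota\xi\iota_0)\iota_0=\iota(\psi+\xi),\]
and $\psi+\xi$ is the required local map.
\end{proof}

We finish by showing that local triviality in involutive Heegaard Floer homology does not constrain the gaps $\alpha-\beta$ and $\beta-\gamma$ at all.

\begin{examp}
Let $a,a'\geq0$ be even. For even $\ell'\gg\ell\gg0$, put
\[Y=Y_{\ell+a+a'}\,\#\,{-Y_\ell}\,\#\,Y_{\ell'}\,\#\,{-Y_{\ell'+a}}.\]
By Theorem \ref{thm:Yn} and \cite{HMZ}, the involutive complex of $Y$ is locally trivial. By Proposition \ref{prop:Yn} and the first two rows of the table above, $\Sigma^{2a'}\swf(Y)$ has type $(a+a',a',0;a',a';a')$. Hence
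\[\alpha(Y)=a,\qquad\gamma(Y)=-a',\qquad\beta(Y)=\du(Y)=\dl(Y)=\delta(Y)=0.\]
\end{examp}

\begin{thebibliography}{99}
\bibitem{CG} D.~Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom. Topol. 13 (2013).
\bibitem{DSS} I.~Dai, H.~Sasahira and M.~Stoffregen, \emph{Lattice homology and Seiberg-Witten Floer spectra}, arXiv:2309.01253.
\bibitem{DS} I.~Dai and M.~Stoffregen, \emph{On homology cobordism and local equivalence between plumbed manifolds}, arXiv:1710.08055.
\bibitem{HL} M.~Hedden and A.~S.~Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.
\bibitem{HHSZ} K.~Hendricks, J.~Hom, M.~Stoffregen and I.~Zemke, \emph{Surgery exact triangles in involutive Heegaard Floer homology}, arXiv:2011.00113.
\bibitem{HHSZq} K.~Hendricks, J.~Hom, M.~Stoffregen and I.~Zemke, \emph{On the quotient of the homology cobordism group by Seifert spaces}, arXiv:2103.04363.
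\bibitem{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. 166 (2017).
\bibitem{HMZ} K.~Hendricks, C.~Manolescu and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, arXiv:1607.07499.
\bibitem{HR} Y.~Huang and V.~G.~B.~Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. 15 (2017).
\bibitem{KLT} \c{C}.~Kutluhan, Y.-J.~Lee and C.~H.~Taubes, \emph{HF=HM, I--V}, Geom. Topol. 24 (2020). See also V.~Colin, P.~Ghiggini and K.~Honda, Publ. Math. IH\'ES 139 (2024).
\bibitem{LM} T.~Lidman and C.~Manolescu, \emph{The equivalence of two Seiberg-Witten Floer homologies}, Ast\'erisque 399 (2018).
\bibitem{Lin} F.~Lin, \emph{Manolescu correction terms and knots in the three-sphere}, arXiv:1607.05220.
\bibitem{ManK} C.~Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, arXiv:1305.4667.
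\bibitem{ManPin} C.~Manolescu, \emph{Pin(2)-equivariant Seiberg-Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. 29 (2016).
\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).
\bibitem{OSabs} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem{OSlens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).
\bibitem{OSint} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).
\bibitem{OSrat} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).
\bibitem{Ramos} V.~G.~B.~Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol. 9 (2018).
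\bibitem{RR} J.~Rasmussen and S.~D.~Rasmussen, \emph{Floer simple manifolds and L-space intervals}, arXiv:1508.05900.
\bibitem{StoSeif} M.~Stoffregen, \emph{Pin(2)-equivariant Seiberg-Witten Floer homology of Seifert fibrations}, arXiv:1505.03234.
\bibitem{StoSum} M.~Stoffregen, \emph{Manolescu invariants of connected sums}, arXiv:1510.01286.
\bibitem{StoRem} M.~Stoffregen, \emph{A remark on Pin(2)-equivariant Floer homology}, arXiv:1605.00331.
\bibitem{Zemke} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).
\end{thebibliography}
\end{document}
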